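\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\M}{\mathbb M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The asymmetric Kadison inequality]{A characterization of the functions satisfying the asymmetric Kadison inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourin and Ricard proved that $|\Phi(f(A))\Phi(A)|\le\Phi(Af(A))$ for unital positive maps $\Phi$, positive operators $A$, and $f(t)=t^\gamma$, $0\le\gamma\le1$. We show that this inequality holds for a positive continuous function $f$ if and only if each divided difference $t\mapsto (f(t)-f(s))/(t-s)$ is a Stieltjes function of $(tf(t))^2$. This class strictly contains the positive operator monotone functions. We also show that $|\Phi(A)\Phi(B)|\le V\Phi(AB)V^*$, for some unitary $V$, for every monotone pair of positive matrices. This answers a question of Bourin and Ricard.
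\end{abstract}

\maketitle

\section{Introduction}

We write $|Z|=(Z^*Z)^{1/2}$. A positive linear map $\Phi$ is \emph{subunital} if $\Phi(I)\le I$. Inner products are linear in the second variable.

\subsection*{Previous results}
Kadison's inequality says that $\Phi(A)^2\le\Phi(A^2)$ for self-adjoint $A$ and subunital positive $\Phi$. For $A\ge0$, Bourin and Ricard \cite[Theorem 1.1]{BR} proved the asymmetric extension
\[
|\Phi(A^p)\Phi(A^q)|\le\Phi(A^{p+q}),\qquad 0\le p\le q .
\]
Equivalently, the inequality
\begin{equation}\label{main}
|\Phi(f(A))\,\Phi(A)|\le\Phi(Af(A))
\end{equation}
holds for $f(t)=t^\gamma$, $0\le\gamma\le1$. Their proof combines the Choi--Davis inequality \cite{Choi} with Furuta's inequality \cite{F87}.

Furuta \cite{F11} added an outer exponent. He proved $|\Phi(A^p)^r\Phi(A^q)^r|\le\Phi(A^{(p+q)r})$ for $0\le p\le q$ and $\frac q{p+q}\le r\le\frac{2q}{p+q}$, and this was extended by Yuan and Ji \cite{YJ}. We do not consider outer exponents here. Beyond powers, the best result on \eqref{main} that we know is due to Kian, Moslehian and Nakamoto \cite{KMN}: it holds when $f^2$ is operator concave. This hypothesis excludes $t^\gamma$ for $\gamma>1/2$, and also $t/(1+t)$ and $\log(1+t)$.

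Bourin and Ricard also studied \emph{monotone pairs} $(A,B)$, that is, nonnegative nondecreasing functions of one positive matrix. When $A$ is a nonnegative concave function of $B$, they proved that $|\Phi(A)\Phi(B)|$ is weakly log-majorized by $\Phi(AB)$ \cite[Corollary 2.5]{BR}. Hence $\|\Phi(A)\Phi(B)\|\le\|\Phi(AB)\|$ for all unitarily invariant norms. They left open whether this norm inequality holds for all monotone pairs \cite[after Corollary 2.4]{BR}.

\subsection*{New results}
A \emph{Stieltjes function} is a function on $(0,\infty)$ of the form
\[
S(\lambda)=c+\int_{[0,\infty)}\frac{d\mu(v)}{\lambda+v},
\]
where $c\ge0$ and $\mu$ is a positive measure for which the integral converges. These are exactly the nonnegative operator decreasing functions on $(0,\infty)$. They are also exactly the nonnegative functions that extend holomorphically to $\mathbb C\setminus(-\infty,0]$ with $\Im S\le0$ on the upper half-plane \cite[Chapters 7 and 12]{SSV}. We put $f[s,t]=(f(t)-f(s))/(t-s)$.

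\begin{theorem}\label{A}
Let $J=[0,\omega)$, where $0<\omega\le\infty$. Let $f:J\to[0,\infty)$ be continuous, with $f>0$ on $(0,\omega)$. The following are equivalent.
\begin{itemize}
\item[(a)] Inequality \eqref{main} holds for every unital positive map $\Phi$ between matrix algebras and every $A\ge0$ with spectrum in $J$.
\item[(b)] For every $s\in J$ there is a Stieltjes function $S_s$ such that
\[
f[s,t]=S_s\big(t^2f(t)^2\big),\qquad t\in(0,\omega),\ t\ne s .
\]
\item[(c)] For all $s\in J$, $n\ge1$ and $t_1,\dots,t_n\in(0,\omega)$, the matrix
\[
K(s)=\left[\frac{m_i(f(s)-a_i)(s-t_j)+m_j(f(s)-a_j)(s-t_i)}{m_i+m_j}\right]_{i,j=1}^n
\]
is positive semidefinite, where $a_i=f(t_i)$ and $m_i=t_ia_i$.
\item[(d)] For every subunital positive map $\Phi$ from a unital $C^*$-algebra into $B(H)$, every $A\ge0$ with spectrum in $J$, and every $Y\in B(H)$,
\[
0\le Y\le\Phi(f(A))\quad\Longrightarrow\quad|Y\Phi(A)|\le\Phi(Af(A)).
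\]
\end{itemize}
\end{theorem}

We call such functions $f$ \emph{admissible}. The theorem also settles the two-function problem. Let $g$ be continuous and strictly increasing on $J$, with $g(0)=0$, and apply the theorem to $f\circ g^{-1}$. Then
\[
|\Phi(f(A))\Phi(g(A))|\le\Phi(f(A)g(A))
\]
holds for all $\Phi$ and $A$ if and only if, for each $s$, the quotient $\frac{f(t)-f(s)}{g(t)-g(s)}$ is a Stieltjes function of $(f(t)g(t))^2$.

The next corollary contains both \cite[Theorem 1.1]{BR} and the result of \cite{KMN} quoted above.

\begin{cor}\label{B}
Let $f:[0,\infty)\to[0,\infty)$ be continuous and operator monotone. For positive operators $X,Y$,
\begin{equation}\label{fur}
Y\le f(X)\quad\Longrightarrow\quad (XY^2X)^{1/2}\le Xf(X).
\end{equation}
For every subunital positive map $\Phi$ and every $A\ge0$,
\begin{equation}\label{chain}
|\Phi(f(A))\Phi(A)|\le\Phi(A)f(\Phi(A))\le\Phi(Af(A)).
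\end{equation}
\end{cor}

For powers, \eqref{fur} is the case of Furuta's inequality used in \cite{BR}. Our proof does not use Furuta's inequality. For other extensions of that inequality to operator monotone functions, see Uchiyama \cite{U}.

The admissible functions lie strictly between the operator concave functions and the concave ones.

\begin{prop}\label{C}
Let $J=[0,\infty)$.
\begin{itemize}
\item[(i)] Every admissible function is nondecreasing and concave. The concave functions $\tanh t$ and $1-e^{-t}$ are not admissible.
\item[(ii)] The function $f(t)=t/\sqrt{1+t^2}$ is admissible. It is not operator monotone, and $tf(t)$ is not even convex.
\end{itemize}
\end{prop}

For the function in (ii), the second inequality in \eqref{chain} fails already for states. So Theorem \ref{A} cannot be proved by passing through $\Phi(A)f(\Phi(A))$, as is done in \cite{BR,KMN}.

Finally, if a unitary congruence is allowed, then monotonicity alone suffices. We denote by $s_j$ and $\lambda_j$ the singular values and the eigenvalues in decreasing order.

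\begin{theorem}\label{D}
Let $(A,B)$ be a monotone pair in $\M_n$, and let $\Phi:\M_n\to\M_d$ be positive and subunital. Then
\begin{equation}\label{sv}
s_j(\Phi(A)\Phi(B))\le\lambda_j(\Phi(AB)),\qquad j=1,\dots,d.
\end{equation}
Equivalently, $|\Phi(A)\Phi(B)|\le V\Phi(AB)V^*$ for some unitary $V$. Conversely, a commuting pair of positive matrices that satisfies \eqref{sv} for all states $\Phi$ is monotone.
\end{theorem}

This answers the question of Bourin and Ricard affirmatively. It is stronger than \cite[Corollary 2.5]{BR} even for concave pairs. The proof is a short reduction to a theorem of Drury \cite{Dr}, and it is independent of Theorem \ref{A}.

The main work is the implication (c)$\Rightarrow$(d). We choose the points $t_j$ so that the numbers $m_j$ are the singular values of $Y\Phi(A)$, and then use the algebraic identity of Lemma \ref{key}.

\section{The matrices $K(s)$}

In Sections 2--4, $f$ is as in Theorem \ref{A}. We always write $m(t)=tf(t)$. Given points $t_1,\dots,t_n\in(0,\omega)$, not necessarily distinct, define real symmetric matrices by
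\begin{align*}
P_{ij}&=\frac{t_it_j(a_i+a_j)}{m_i+m_j}, &
Q_{ij}&=\frac{a_im_i+a_jm_j}{m_i+m_j},\\
R_{ij}&=\frac{t_it_j(a_i^2+a_j^2)}{m_i+m_j}, &
C_{ij}&=\frac{m_im_j}{m_i+m_j}.
\end{align*}
The Cauchy matrix $[1/(m_i+m_j)]$ is positive semidefinite, so $C\ge0$. Expanding the definition of $K(s)$ gives
\begin{equation}\label{K}
K(s)_{ij}=m(s)-f(s)P_{ij}-sQ_{ij}+R_{ij}.
\end{equation}
We have $K(s)_{ii}=(f(s)-a_i)(s-t_i)$. Thus (c) implies that $f$ is nondecreasing, and hence that $m$ is strictly increasing.

The next lemma is known. For intervals, see Audenaert \cite{Aud}. We need it on a punctured interval, so we recall how it follows from Pick's theorem.

\begin{lemma}\label{pick}
Let $\emptyset\neq E\subset(0,\infty)$ and $h:E\to\mathbb R$. The kernel $\frac{h(x)+h(y)}{x+y}$ is positive semidefinite on $E$ if and only if $h(x)=xS(x^2)$ on $E$ for some Stieltjes function $S$.
\end{lemma}

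\begin{proof}
For $h(x)=x$ the kernel is $1$. For $h(x)=x/(x^2+v)$ with $v\ge0$, it is
\[
\frac{xy+v}{(x^2+v)(y^2+v)} .
\]
Both kernels are positive semidefinite, which proves sufficiency.

Conversely, suppose that the kernel is positive semidefinite. Pick's interpolation theorem for an arbitrary set of nodes \cite{AM}, transferred to the right half-plane, gives a holomorphic function $F$ on $\{\Re z>0\}$ with $\Re F\ge0$ and $F=h$ on $E$. By the Poisson representation of the nonnegative harmonic function $\Re F$,
\[
\Re F(x)=cx+\int_{\mathbb R}\frac{x}{x^2+y^2}\,d\nu(y),\qquad x>0,
\]
where $c\ge0$ and $\nu$ is a positive measure. Take $\mu$ to be the image of $\nu$ under $y\mapsto y^2$.
\end{proof}

\begin{proof}[Proof of (b)$\Leftrightarrow$(c)]
If $t_i=s$, then row $i$ and column $i$ of $K(s)$ vanish. If $t_i,t_j\ne s$, then
\[
K(s)_{ij}=(s-t_i)\,\frac{m_if[s,t_i]+m_jf[s,t_j]}{m_i+m_j}\,(s-t_j).
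\]
So (b) implies (c) by Lemma \ref{pick}. If (c) holds, then $m$ is injective, and we can define $h(m(t))=m(t)f[s,t]$ for $t\in(0,\omega)\setminus\{s\}$. Lemma \ref{pick} applied to $h$ gives (b).
\end{proof}

We need two more consequences of (c). To state the second, add a row and a column with index $0$ to $P,Q,R$, keeping them symmetric, by setting
\begin{equation}\label{border}
P_{00}=Q_{00}=R_{00}=0,\qquad P_{0j}=R_{0j}=0,\quad Q_{0j}=a_j\quad(1\le j\le n).
\end{equation}

\begin{lemma}\label{pos}
Assume (c). Then $P\ge0$ and $R\ge0$. Moreover, for every $s\in J$,
\[
\widehat K(s):=\big[m(s)-f(s)P_{ij}-sQ_{ij}+R_{ij}\big]_{i,j=0}^n\ge0 .
\]
\end{lemma}

\begin{proof}
The added rows and columns of $P$ and $R$ are zero, so for the first assertion we only need indices $i,j\ge1$. Put $c=f(0)$ and $g_i=a_i(a_i-c)\ge0$. By (c),
\[
K(0)=R-cP=\left[t_it_j\,\frac{g_i+g_j}{m_i+m_j}\right]\ge0 .
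\]
It is therefore enough to show that $P\ge0$.

If some $g_i$ is zero, then $K(0)_{ii}=0$. The whole $i$th row then vanishes, so all $g_j$ are zero. In this case all $a_j$ equal $c$, and $P=[2ct_it_j/(m_i+m_j)]\ge0$.

Otherwise all $g_i$ are positive. We have $a_i=h(g_i)$, where $h(x)=c/2+\sqrt{x+c^2/4}$ is nonnegative and operator monotone on $(0,\infty)$. Kwong's theorem \cite{Kw} states that the kernel $\frac{h(x)+h(y)}{x+y}$ is positive semidefinite for every such function. Thus $[(a_i+a_j)/(g_i+g_j)]\ge0$. The Schur product of this matrix with $K(0)$ is $P$, so $P\ge0$.

For the last assertion, apply (c) to the points $\varepsilon,t_1,\dots,t_n$ and let $\varepsilon\downarrow0$. For $j\ge1$, the entry $(0,j)$ tends to $m(s)-sa_j$. The entry $(0,0)$ tends to $m(s)-sf(0)$. Adding $sf(0)\ge0$ to that entry gives $\widehat K(s)$.
\end{proof}

\section{Sufficiency}

For Hermitian matrices $X,Y$, put
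\begin{equation}\label{L}
L_{ij}=P_{ij}Y+Q_{ij}X-R_{ij}I,\qquad 0\le i,j\le n.
\end{equation}

\begin{lemma}\label{key}
Let $(e_j)_{j=1}^n$ and $(z_j)_{j=1}^n$ be orthonormal families, and let $u_1,\dots,u_n$ be vectors such that
\begin{equation}\label{rel}
Xu_j=t_je_j,\qquad Yz_j=a_ju_j .
\end{equation}
Then, for $1\le i,j\le n$,
\begin{equation}\label{id}
\ip{u_i}{L_{ij}u_j}=G_{ij}+m_j\ip{u_i}{e_j}+m_i\ip{e_i}{u_j}-m_j\delta_{ij},
\end{equation}
where
\begin{align*}
G_{ij}={}&P_{ij}\ip{u_i-z_i}{Y(u_j-z_j)}\\
&+C_{ij}\ip{u_i-z_i}{u_j-z_j}+C_{ij}\ip{u_i-e_i}{u_j-e_j}.
\end{align*}
If $Y\ge0$ and $P\ge0$, then $G\ge0$.
\end{lemma}

\begin{proof}
Fix $i,j$, and put $\nu=\ip{u_i}{u_j}$, $x=\ip{u_i}{Xu_j}$ and $y=\ip{z_i}{Yz_j}$. Since $X$ and $Y$ are Hermitian, \eqref{rel} gives
\[
x=t_j\ip{u_i}{e_j}=t_i\ip{e_i}{u_j},\qquad
y=a_j\ip{z_i}{u_j}=a_i\ip{u_i}{z_j}.
\]
Consequently,
\begin{align*}
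\ip{u_i-z_i}{Y(u_j-z_j)}&=\ip{u_i}{Yu_j}-(a_i+a_j)\nu+y,\\
\ip{u_i-z_i}{u_j-z_j}&=\nu+\delta_{ij}-(a_i^{-1}+a_j^{-1})y,\\
\ip{u_i-e_i}{u_j-e_j}&=\nu+\delta_{ij}-(t_i^{-1}+t_j^{-1})x,\\
m_j\ip{u_i}{e_j}+m_i\ip{e_i}{u_j}&=(a_i+a_j)x.
\end{align*}
Substitute these into the right side of \eqref{id}. The coefficients of $y$, $x$ and $\nu$ are, respectively,
\begin{align*}
P_{ij}-C_{ij}(a_i^{-1}+a_j^{-1})&=0,\\
a_i+a_j-C_{ij}(t_i^{-1}+t_j^{-1})&=Q_{ij},\\
2C_{ij}-(a_i+a_j)P_{ij}&=-R_{ij}.
\end{align*}
The terms with $\delta_{ij}$ cancel because $2C_{jj}=m_j$. What remains is
$P_{ij}\ip{u_i}{Yu_j}+Q_{ij}x-R_{ij}\nu$, which is the left side of \eqref{id}.

If $Y\ge0$ and $P\ge0$, then $G$ is a sum of three Schur products of a positive semidefinite matrix with a Gram matrix. Hence $G\ge0$.
\end{proof}

\begin{proof}[Proof of (c)$\Rightarrow$(d)]
Suppose first that $\dim H<\infty$. Put
\[
X=\Phi(A),\qquad M=\Phi(Af(A)),\qquad T=|YX|.
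\]
We must show that $T\le M$. Since $M\ge0$, we may assume that $T\ne0$.

\emph{Step 1: choice of the points.}
Take a singular value decomposition $YX=\sum_{j=1}^n m_jz_je_j^*$, with all $m_j>0$ and with orthonormal families $(e_j)$ and $(z_j)$. Then
\[
T=\sum_{j=1}^n m_je_je_j^*,\qquad XYz_j=m_je_j .
\]
Since $f$ is nondecreasing and $\Phi$ is subunital, $m_j\le\|X\|\,\|Y\|\le\|A\|f(\|A\|)$. By continuity there is $t_j\in(0,\|A\|]\subset(0,\omega)$ with $t_jf(t_j)=m_j$. We use these points $t_j$. Put $a_j=f(t_j)$ and $u_j=a_j^{-1}Yz_j$. Then \eqref{rel} holds.

\emph{Step 2: a positive block matrix.}
The restriction of $\Phi$ to the commutative $C^*$-algebra generated by $A$ and $I$ is completely positive \cite[Chapter 3]{Pa}. Applying it to the positive matrix function $\widehat K$ of Lemma \ref{pos} gives
\[
\big[M-P_{ij}\Phi(f(A))-Q_{ij}X+R_{ij}\Phi(I)\big]_{i,j=0}^n\ge0 .
\]
By the same lemma, $P\otimes(\Phi(f(A))-Y)$ and $R\otimes(I-\Phi(I))$ are positive. Adding them, we obtain
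\begin{equation}\label{block}
[M-L_{ij}]_{i,j=0}^n\ge0 .
\end{equation}

\emph{Step 3: the test vector.}
Let $\xi\in H$ and $\xi_j=\ip{e_j}{\xi}$. Set
\[
w_j=\xi_ju_j\quad(1\le j\le n),\qquad w=\sum_{j=1}^nw_j,\qquad w_0=\xi-w .
\]
Since $\sum_{j=0}^nw_j=\xi$, inequality \eqref{block} gives
\[
\ip{\xi}{M\xi}\ge\sum_{i,j=0}^n\ip{w_i}{L_{ij}w_j}.
\]
By \eqref{border}, $L_{00}=0$ and
\[
\sum_{j=1}^nL_{0j}w_j=\sum_{j=1}^n\xi_ja_jXu_j=\sum_{j=1}^n\xi_jm_je_j=T\xi .
\]
So the terms with $i=0$ or $j=0$ add up to $2\Re\ip{w_0}{T\xi}$. By Lemma \ref{key}, the other terms add up to
\[
\sum_{i,j=1}^n\bar\xi_i\xi_jG_{ij}+2\Re\ip{w}{T\xi}-\ip{\xi}{T\xi}.
\]
Since $w_0+w=\xi$ and $G\ge0$, we conclude that
\[
\ip{\xi}{M\xi}\ge\ip{\xi}{T\xi}+\sum_{i,j=1}^n\bar\xi_i\xi_jG_{ij}\ge\ip{\xi}{T\xi}.
\]

\emph{Step 4: arbitrary $H$.}
Define $X$ and $M$ as before, and let $E$ be a finite rank projection on $H$. Apply the finite-dimensional case on $EH$ to the map $E\Phi(\cdot)E$ and the operator $EYE$. This gives
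\[
\big((EXE)(EYE)^2(EXE)\big)^{1/2}\le EME .
\]
Now let $E$ increase to $I$. Multiplication is strongly continuous on bounded sets, and the square root is strongly continuous on bounded sets of positive operators. Hence $|YX|\le M$.
\end{proof}

\section{Necessity}

The implication (d)$\Rightarrow$(a) is trivial. The following first-order perturbation argument completes the proof of Theorem \ref{A}.

\begin{proof}[Proof of (a)$\Rightarrow$(c)]
Let $D=\operatorname{diag}(t_1,\dots,t_n)$ and $A=D\oplus[s]$. Let $\mathbf 1\in\mathbb C^n$ be the vector of ones. For $0\le\varepsilon<1/n$, the matrix
\[
V_\varepsilon=\begin{pmatrix}(I-\varepsilon\mathbf 1\mathbf 1^*)^{1/2}\\ \sqrt\varepsilon\,\mathbf 1^*\end{pmatrix}
\]
is an isometry. Thus $\Phi_\varepsilon(Z)=V_\varepsilon^*ZV_\varepsilon$ is a unital positive map from $\M_{n+1}$ to $\M_n$. For any function $h$,
\begin{equation}\label{exp}
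\Phi_\varepsilon(h(A))=h(D)+\varepsilon\left[h(s)-\frac{h(t_i)+h(t_j)}2\right]_{i,j}+O(\varepsilon^2).
\end{equation}
Let $X=\Phi_\varepsilon(A)$, $Y=\Phi_\varepsilon(f(A))$, $M=\Phi_\varepsilon(m(A))$ and $T=(XY^2X)^{1/2}$. At $\varepsilon=0$ we have $M=T=m(D)$. This matrix is positive definite, so $T$ is differentiable there.

Let a dot denote the derivative at $\varepsilon=0$. By (a), $\dot M-\dot T\ge0$. Differentiating $T^2=XY^2X$ gives
\[
(m_i+m_j)\dot T_{ij}=(a_i^2t_i+a_j^2t_j)\dot X_{ij}+t_it_j(a_i+a_j)\dot Y_{ij},
\]
that is, $\dot T_{ij}=Q_{ij}\dot X_{ij}+P_{ij}\dot Y_{ij}$. The definitions of $P,Q,R$ give
\[
(a_i+a_j)P_{ij}+(t_i+t_j)Q_{ij}=m_i+m_j+2R_{ij}.
\]
Together with \eqref{exp} and \eqref{K}, this yields
\[
(\dot M-\dot T)_{ij}=m(s)-f(s)P_{ij}-sQ_{ij}+R_{ij}=K(s)_{ij}.
\]
Hence $K(s)\ge0$.
\end{proof}

The proofs also give a statement in fixed dimension. For \eqref{main} to hold for all unital positive maps into $\M_d$, condition (c) with $n=d$ is necessary, and condition (c) with $n=d+1$ is sufficient.

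\section{Admissible functions}

We use the standard theory of operator monotone functions \cite[Chapter V]{Bh}.

\begin{proof}[Proof of Corollary \ref{B}]
We may assume that $f\not\equiv0$, so that $f>0$ on $(0,\infty)$. Write
\[
f(t)=c_0+c_1t+\int_{(0,\infty)}\frac t{t+v}\,d\mu(v),
\]
with $c_0,c_1\ge0$ and $\mu$ a positive measure. For $s\ge0$,
\[
f[s,t]=c_1+\int\frac{v}{(s+v)(t+v)}\,d\mu(v)
\]
is a nonnegative operator decreasing function of $t\in(0,\infty)$.

By a lemma of Ando \cite{An}, the inverse function $m^{-1}$ is operator monotone. We include a proof. We have
\[
0<m[t,t']=f(t)+f(t')-k(t,t'),\qquad
k(t,t')=c_0+\int\frac{tt'\,d\mu(v)}{(t+v)(t'+v)},
\]
and $k$ is a positive semidefinite kernel. By the Schur product theorem, so is
\[
\frac1{m[t,t']}=\int_0^\infty e^{-xf(t)}\,e^{xk(t,t')}\,e^{-xf(t')}\,dx .
\]
This is the L\"owner kernel of $m^{-1}$, so $m^{-1}$ is operator monotone.

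It follows that $S_s(\lambda)=f[s,m^{-1}(\sqrt\lambda)]$ is nonnegative and operator decreasing on $(0,\infty)$. It is therefore a Stieltjes function, and $f$ satisfies (b).

Statement (d) for the identity map is \eqref{fur}. The function $f$ is operator concave with $f(0)\ge0$, and $m$ is operator convex with $m(0)=0$. So the Choi--Davis inequality for subunital maps gives
\[
\Phi(f(A))\le f(\Phi(A)),\qquad m(\Phi(A))\le\Phi(m(A)).
\]
The first of these, combined with \eqref{fur}, gives the first inequality in \eqref{chain}. The second is the second inequality in \eqref{chain}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{C}]
(i) Let $f$ be admissible. We have seen that $f$ is nondecreasing. Stieltjes functions are nonincreasing, so (b) gives $f[s,t]\ge f[s,t']$ for $0<t<s<t'$. Hence $f$ is concave.

For a Stieltjes function $S$, the function $\lambda S(\lambda)$ is nondecreasing. So (b) also gives
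\[
m(2s)^2f[s,2s]\ge m(1)^2f[s,1],\qquad s>1 .
\]
For $\tanh t$ and $1-e^{-t}$, the left side decays exponentially as $s\to\infty$, while the right side is asymptotic to a positive multiple of $1/s$. These functions are therefore not admissible.

(ii) Here $m''(t)=(2-t^2)(1+t^2)^{-5/2}$. So $m$ is not convex, and hence $f$ is not operator monotone.

To verify (b), write $s=\tan\sigma$ and $t=\tan\theta$, with $\sigma\in[0,\pi/2)$ and $\theta\in(0,\pi/2)$. Then $f(t)=\sin\theta$. Put
\[
\kappa=\tan\frac\sigma2\in[0,1),\qquad c=\cos\theta,\qquad
\tau=\tan\frac\theta2=\sqrt{\frac{1-c}{1+c}} .
\]
Then $m(t)=c^{-1}-c$, and
\begin{equation}\label{trig}
f[s,t]=\cos\sigma\cos\theta\,\frac{\cos\frac{\theta+\sigma}2}{\cos\frac{\theta-\sigma}2}
=(\cos\sigma)\,c\,\frac{1-\kappa\tau}{1+\kappa\tau}.
\end{equation}
We continue this expression holomorphically in the variable $\lambda=m(t)^2$.

For $\lambda\in\mathbb C\setminus(-\infty,0]$, let $z=\sqrt\lambda$, so that $\Re z>0$. The two solutions $c$ of $c^{-1}-c=z$ have product $-1$. Neither lies on the unit circle, where $c^{-1}-c$ is purely imaginary. So exactly one lies in the open unit disc, and it depends holomorphically on $\lambda$. For this solution,
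\[
\Re z=(|c|^{-2}-1)\Re c,\qquad \Im z=-(|c|^{-2}+1)\Im c .
\]
In particular $\Re c>0$. Hence $(1-c)/(1+c)$ has positive real part and modulus less than $1$. Its principal square root $\tau$ is holomorphic in $\lambda$, and $|\tau|<1$. Thus the right side of \eqref{trig} defines a holomorphic function $S_s$ on $\mathbb C\setminus(-\infty,0]$, which is positive on $(0,\infty)$.

If $\Im\lambda>0$, then $\Im c<0$, and therefore $\Im\tau>0$. It follows that
\[
\arg c\in(-\pi/2,0),\qquad \arg\frac{1-\kappa\tau}{1+\kappa\tau}\in(-\pi/2,0].
\]
So $\Im S_s(\lambda)<0$, and $S_s$ is a Stieltjes function.
\end{proof}

\section{Monotone pairs}

Answering a question of Bhatia and Kittaneh, Drury \cite{Dr} proved that, for positive semidefinite $X,Y\in\M_d$,
\begin{equation}\label{drury}
2\sqrt{s_j(XY)}\le\lambda_j(X+Y),\qquad j=1,\dots,d .
\end{equation}

\begin{proof}[Proof of Theorem \ref{D}]
Fix $j$, and put $\sigma=s_j(\Phi(A)\Phi(B))$. We may assume that $\sigma>0$. In a suitable orthonormal basis, $A=\operatorname{diag}(\alpha_k)$ and $B=\operatorname{diag}(\beta_k)$, where both sequences are nonnegative and nondecreasing.

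Join the points $(0,0),(\alpha_1,\beta_1),\dots,(\alpha_n,\beta_n)$ by segments, in this order, and continue along a ray of direction $(1,1)$. Both coordinates are nondecreasing along this path, and their product runs continuously from $0$ to $\infty$. Choose a point $(\alpha,\beta)$ on the path with $\alpha\beta=\sigma$. Then $(\alpha_k-\alpha)(\beta_k-\beta)\ge0$ for every $k$, which means that
\[
\beta A+\alpha B\le AB+\sigma I .
\]
Applying $\Phi$ gives $\beta\Phi(A)+\alpha\Phi(B)\le\Phi(AB)+\sigma I$. By \eqref{drury} and Weyl's monotonicity principle,
\[
2\sigma=2\sqrt{s_j\big(\beta\Phi(A)\cdot\alpha\Phi(B)\big)}
\le\lambda_j\big(\beta\Phi(A)+\alpha\Phi(B)\big)
\le\lambda_j(\Phi(AB))+\sigma .
\]
This proves \eqref{sv}. The unitary $V$ is obtained by matching ordered eigenbases of $\Phi(AB)$ and $|\Phi(A)\Phi(B)|$.

For the converse, let $A,B\ge0$ commute, with joint eigenvalues $(\alpha_k,\beta_k)$ in an orthonormal basis of joint eigenvectors. Let $\Phi$ be the average of the vector states of the $k$th and $l$th basis vectors. Then \eqref{sv} says that $(\alpha_k-\alpha_l)(\beta_k-\beta_l)\ge0$. Since this holds for all $k,l$, both $A$ and $B$ are nonnegative nondecreasing functions of $A+B$.
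\end{proof}

\end{document}
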